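\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[A Central Limit Theorem for Characters]
{A Short Proof of Fulman's Central Limit Theorem for Characters of Compact
Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fulman bounded the Kolmogorov distance between a character of a compact Lie
group and a normal random variable, in terms of character ratios at one
element and the decomposition of a tensor square. We give a short
self-contained proof of a sharper inequality. Stein's exchangeable pairs
theorem, on which the original proof rests, is replaced by two moments of
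the overshoot across a level and a calculus lemma. No smoothing and no
estimates for solutions of Stein's equation are needed. The proof also covers
complex characters and spherical functions of compact symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

The trace of a Haar distributed element of a large classical group is
approximately normal. Diaconis and Shahshahani \cite{DS} showed this by
computing moments. Rates of convergence were found by Stein \cite{St2} for
the orthogonal group and by Johansson \cite{J} for the classical groups in
general, and Meckes \cite{Me} treated other linear functions of the entries.

Fulman \cite{F} proved a bound which applies to any real irreducible
character $\chi^{\tau}$ of any compact Lie group. His main theorem
\cite[Theorem 3.7]{F} says that the Kolmogorov distance from $\chi^{\tau}(g)$
to the standard normal is at most
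\[ A + (B/\pi)^{1/4}, \]
where $A$ and $B$ are the explicit sums over the constituents of
$\tau \otimes \tau$ displayed in \eqref{AB} below. He also gave versions for
complex characters and for spherical functions
\cite[Theorems 3.19, 4.8, 4.15]{F}.

The analytic work in his proof is done by a theorem on exchangeable pairs
quoted from Stein \cite{St1}. To prove that theorem one smooths an indicator
function, solves Stein's differential equation for the smoothed function,
bounds two derivatives of the solution, and optimizes the amount of
smoothing. Shao and Zhang \cite{ShZ} later found an argument without
smoothing. It needs bounds and a monotonicity property for the explicit
solution of Stein's equation, and the third moment estimate that follows from
their Corollary 2.2 has the constant $2$ where Fulman uses $(2\pi)^{-1/4}$.

The purpose of this paper is to prove Fulman's theorem without any of these
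tools. Put $W=\chi^{\tau}(g)$ and $W'=\chi^{\tau}(\alpha g)$, where $\alpha$
is a fixed group element. Besides Schur's lemma and orthogonality of
characters, we use two observations:
\begin{itemize}
\item The amount by which the step from $W$ to $W'$ overshoots a level $x$
has an explicit mean and an explicit signed second moment. These show that
$\pp(W \leq x)+\ee[W(x-W)_+]$ is small.
\item If this expression is at most $\delta$ in absolute value for all $x$,
then $W$ is within $2\delta$ of the normal. This follows by looking at the
extrema of one function and integrating one derivative.
\end{itemize}
There is no parameter to optimize, and $(W,W')$ need not be shown to be
exchangeable. As a by-product the bound improves to $A/2+(B/4)^{1/3}$.

Several ideas are borrowed. Translating by $\alpha$ is Fulman's idea, and
Lemma \ref{moments} is a condensed form of his computation of $A$ and $B$.
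R\"ollin \cite{R} discovered that equality of the laws of $W$ and $W'$ can
replace exchangeability, and we use it in his way. Our bound on the mean
overshoot is a relative of the concentration inequality of Shao and Su
\cite{ShS}. The factor $1/2$ in front of $A$ is already available from
\cite{ShZ}. The second observation concerns the zero bias transformation of
Goldstein and Reinert \cite{GR}; its history is discussed at the end of
Section \ref{normal}. What we have not found in the literature is the direct
proof of the second observation, or its combination with the first.

Section \ref{normal} proves a normal approximation theorem for a pair of
random variables with the same law. Section \ref{group} applies it to
characters, and Fulman's theorem is obtained in Subsection \ref{real}. The
rest of that section treats complex characters and the classical groups.
Section \ref{sspace} does the same for symmetric spaces.

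\section{Normal Approximation} \label{normal}

Throughout, $Z$ is a standard normal random variable, $\Phi$ is its
distribution function, and $x_+=\max(x,0)$.

\begin{theorem} \label{pair}
Let $W,W'$ be bounded real random variables with the same law, with
$\ee W^2=1$, and put $\Delta=W'-W$. Suppose that $W$ is measurable with
respect to a $\sigma$-algebra $\ff$ and that $\ee(\Delta|\ff)=-aW$ for some
$a>0$. Put $S=\ee(\Delta^2|\ff)/a$. Then, for every real $x_0$,
\[ |\pp(W \leq x_0)-\Phi(x_0)| \leq \frac{1}{2}\,\ee|S-2|
+ \left( \frac{\ee \Delta^4}{4a} \right)^{1/3}. \]
\end{theorem}

Note that $\ee W=0$, because $\ee\Delta=0$. Also $\ee S=2$, as one sees by
taking expectations in
\begin{equation} \label{square}
\Delta^2=(W')^2-W^2-2W\Delta .
\end{equation}
The theorem is the conjunction of the next two lemmas, both of which concern
\[ D(x)=\pp(W \leq x)+\ee[W(x-W)_+]. \]

\begin{lemma} \label{overshoot}
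Under the hypotheses of Theorem \ref{pair}, for every real $x$,
\[ 2|D(x)| \leq \frac{1}{2}\,\ee|S-2|
+ \left( \frac{\ee \Delta^4}{4a} \right)^{1/3}. \]
\end{lemma}

\begin{proof}
Let $I$ and $I'$ be the indicators of $\{W \leq x\}$ and $\{W' \leq x\}$, and
define the overshoot $Y=(x-W')(I'-I)$. It equals $|W'-x|$ if $I \neq I'$ and
is $0$ otherwise, so $0 \leq Y \leq |\Delta|$. Since $W$ and $W'$ have the
same law,
\[ \ee[(x-W')^k(I'-I)]=\ee\left[\left((x-W)^k-(x-W')^k\right)I\right]. \]
The cases $k=1$ and $k=2$ read
\begin{align*}
\ee Y &= \ee[\Delta I]=-a\,\ee[WI], \\
\ee[Y^2(I'-I)] &= \ee\left[\left(2(x-W)\Delta-\Delta^2\right)I\right]
= a\,\ee[(2-S)I]-2aD(x).
\end{align*}
Both $W$ and $2-S$ have mean zero, so on the far right of each line $I$ may
be replaced by $I-\frac12=\pm\frac12$. This gives
\[ \ee Y \leq \frac{a}{2}\,\ee|W| \leq \frac{a}{2}, \qquad
2|D(x)| \leq \frac12\,\ee|S-2|+\frac{\ee Y^2}{a}. \]
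By H\"older's inequality,
$\ee Y^2 \leq (\ee Y)^{2/3}(\ee Y^4)^{1/3}
\leq (a/2)^{2/3}(\ee\Delta^4)^{1/3}$, and the lemma follows.
\end{proof}

\begin{lemma} \label{calculus}
Let $W$ have mean $0$ and variance $1$. If $|D(x)| \leq \delta$ for all real
$x$, then $|\pp(W \leq x)-\Phi(x)| \leq 2\delta$ for all real $x$.
\end{lemma}

\begin{proof}
Put $u_0(x)=\pp(W \leq x)-\Phi(x)$ and
\[ u_k(x)=\ee(x-W)_+^k-\ee(x-Z)_+^k \quad (k=1,2), \qquad h=u_2-xu_1. \]
Then $u_2'=2u_1$, and $u_1$ is an indefinite integral of the bounded
right-continuous function $u_0$. Integration by parts gives
$\ee[Z(x-Z)_+]=-\Phi(x)$, so $h(x)=-\ee[W(x-W)_+]-\Phi(x)$. Therefore
\[ u_0=h+D, \]
and it is enough to prove that $|h| \leq \delta$.

We first show that $|u_2| \leq \delta$. The function $u_2$ tends to $0$ at
$-\infty$, and also at $+\infty$ since $\ee(x-W)^2=\ee(x-Z)^2$. So if it
takes a positive value, it attains its maximum at some point $x$. There
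$u_1(x)=0$, and $u_0(x) \leq 0$, since otherwise $u_2$ would increase just to
the right of $x$. Hence $u_2(x)=h(x)=u_0(x)-D(x) \leq \delta$. The same
argument at a minimum gives $u_2 \geq -\delta$.

Now let $q(x)=xe^{x^2/2}$, so that $q'=(1+x^2)e^{x^2/2}$. The function $h$ is
locally Lipschitz, with $h'=u_1-xu_0$ almost everywhere. Thus, almost
everywhere,
\[ (qh)'=e^{x^2/2}\left((1+x^2)h+xu_1-x^2u_0\right)
=e^{x^2/2}\left(u_2-x^2D\right), \]
and so $|(qh)'| \leq \delta q'$. Integrating from $0$ gives
$|qh| \leq \delta|q|$. Hence $|h(x)| \leq \delta$ for $x \neq 0$, and for
$x=0$ by continuity.
\end{proof}

{\it Remark:} The function $-\ee[W(x-W)_+]$ is the distribution function of
the zero bias transform $W^*$ of \cite{GR}. So Lemma \ref{calculus} says
that, in the Kolmogorov metric, $W$ is at most twice as far from $Z$ as from
$W^*$. The corresponding statement for the $L^1$ metric is due to Goldstein
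\cite{G}. The lemma itself can also be deduced from known properties of the
solution of Stein's equation, whose derivative has total variation at most
$2$; see \cite[Lemma 4.1]{ShZ} and \cite[Lemma 5]{Ja}. The proof above makes
that analysis unnecessary.

\section{Compact Lie groups} \label{group}

In this section $g$ is a Haar distributed element of a compact Lie group $G$,
and $\alpha$ is a fixed element which is conjugate to $\alpha^{-1}$. For an
irreducible representation $\phi$ put
\[ r_{\phi}=\frac{\chi^{\phi}(\alpha)}{\dim(\phi)}. \]
Since $\chi^{\phi}(\alpha^{-1})=\overline{\chi^{\phi}(\alpha)}$, these ratios
are real, and they lie in $[-1,1]$. Let $\ff$ be the $\sigma$-algebra of
Borel subsets of $G$ which are invariant under conjugation.

\subsection{General theory (real case)} \label{real}

Let $\tau$ be an irreducible representation with real character, and put
$W=\chi^{\tau}(g)$, so that $\ee W^2=1$. Write $m_{\phi}$ for the
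multiplicity of $\phi$ in $\tau \otimes \tau$, so that
\[ W^2=\sum_{\phi} m_{\phi}\chi^{\phi}(g). \]
Put $a=1-r_{\tau}$. Fulman's two quantities are
\begin{equation} \label{AB}
A=\left[ \sum_{\phi \text{ nontrivial}} m_{\phi}^2
\left(2-\frac{1-r_{\phi}}{a}\right)^2 \right]^{1/2}, \quad
B=\sum_{\phi} m_{\phi}^2\left(8-\frac{6(1-r_{\phi})}{a}\right).
\end{equation}
They are defined only when $a \neq 0$, which we assume; then $a>0$.

\begin{lemma} \label{schur}
For every irreducible $\phi$, one has
$\ee(\chi^{\phi}(\alpha^{\pm1}g)|\ff)=r_{\phi}\chi^{\phi}(g)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a bounded measurable class function. The matrix
$M=\ee[\psi(g)\phi(g)]$ commutes with $\phi(G)$, so it is scalar by Schur's
lemma. Hence $\Tr(\phi(\alpha^{\pm1})M)=r_{\phi}\Tr(M)$, that is,
$\ee[\psi(g)\chi^{\phi}(\alpha^{\pm1}g)]
=r_{\phi}\ee[\psi(g)\chi^{\phi}(g)]$.
\end{proof}

Put $W'=W(\alpha g)$. It has the same law as $W$, and Lemma \ref{schur} gives
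$\ee(\Delta|\ff)=-aW$. So Theorem \ref{pair} applies, and it remains to
identify its two terms.

\begin{lemma} \label{moments}
One has $\ee(S-2)^2=A^2$ and $\ee\Delta^4=aB$.
\end{lemma}

\begin{proof}
Conditioning \eqref{square} on $\ff$ and using Lemma \ref{schur},
\[ S=\sum_{\phi} m_{\phi}\left(2-\frac{1-r_{\phi}}{a}\right)\chi^{\phi}(g). \]
The trivial representation contributes $\ee S=2$, so the first claim follows
from orthonormality of the characters.

For the second, orthonormality and Lemma \ref{schur} give
\begin{gather*}
\ee(W')^4=\ee W^4=\sum_{\phi} m_{\phi}^2, \qquad
\ee[(W')^2W^2]=\sum_{\phi} m_{\phi}^2r_{\phi}, \\
\ee[W'W^3]=(1-a)\ee W^4=\ee[W^3\,W(\alpha^{-1}g)]=\ee[(W')^3W],
\end{gather*}
where the last step replaces $g$ by $\alpha g$. By the binomial theorem,
$\ee\Delta^4=\sum_{\phi} m_{\phi}^2\left(2-8(1-a)+6r_{\phi}\right)=aB$.
\end{proof}

The following result contains \cite[Theorem 3.7]{F}, which is the inequality
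between its outer terms.

\begin{theorem} \label{main}
Let $G$ be a compact Lie group and $\tau$ an irreducible representation with
real character. Let $\alpha$ be conjugate to $\alpha^{-1}$, with
$a=1-r_{\tau} \neq 0$, and let $W=\chi^{\tau}(g)$ with $g$ Haar distributed.
Then, for every real $x_0$,
\begin{equation} \label{bound}
|\pp(W \leq x_0)-\Phi(x_0)|
\leq \min\left\{1,\ \frac{A}{2}+\left(\frac{B}{4}\right)^{1/3}\right\}
\leq A+\left(\frac{B}{\pi}\right)^{1/4}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{moments}, $\ee|S-2| \leq A$ and $\ee\Delta^4/a=B$, so Theorem
\ref{pair} gives the first inequality. If $B \leq 4$, then
$(B/4)^{1/3} \leq (B/4)^{1/4} \leq (B/\pi)^{1/4}$. If $B>4$, the right-hand
side of \eqref{bound} exceeds $1$.
\end{proof}

{\it Remarks}:
\begin{enumerate}
\item The proofs of Lemma \ref{moments} and Theorem \ref{main} use only the
invariance of Haar measure and the following two facts. First, $W$ is real,
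bounded and $\ff$-measurable, with $\ee W^2=1$ and
$\ee(W(\alpha^{\pm1}g)|\ff)=(1-a)W$. Second, $W^2$ is a finite combination,
with real coefficients $m_{\phi}$, of orthonormal $\ff$-measurable functions
which include the constant $1$ and satisfy the identity of Lemma \ref{schur}
with real $r_{\phi}$.
\item Since $\ee\Delta^2=2a$, one has $B \leq 2\max\Delta^2$. So $B \to 0$ as
$\alpha$ tends to the identity, and in the examples only $A$ has to be
computed.
\end{enumerate}

\subsection{Example: orthogonal and symplectic groups} \label{classical}

Let $n \geq 2$, let $G$ be $SO(2n+1,\rr)$, $O(2n,\rr)$ or $USp(2n,\cc)$, and
let $\tau$ be the defining representation, of dimension $N$. Take $\alpha$ to
have eigenvalues $e^{i\theta},e^{-i\theta},1,\dots,1$, and put
$t=1-\cos\theta$. Then $a=2t/N$. The symmetric and exterior squares of $\tau$
have characters $\frac12(\Tr(g)^2 \pm \Tr(g^2))$, whose values at $\alpha$
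are
\begin{equation} \label{values}
\frac{N(N+1)}{2}-(2N+4)t+4t^2, \qquad \frac{N(N-1)}{2}-(2N-4)t.
\end{equation}
Both are irreducible once a trivial summand is removed, from the first in the
orthogonal case and from the second in the symplectic case \cite{W}. As
$\theta \to 0$, the two values of $2-(1-r_{\phi})/a$ tend to $\mp2/(N-1)$ in
the orthogonal case and to $\mp2/(N+1)$ in the symplectic case. By Theorem
\ref{main}, the Kolmogorov distance from $\Tr(g)$ to $Z$ is at most
$\sqrt2/(N-1)$ and $\sqrt2/(N+1)$ respectively.

\subsection{General theory (complex case)} \label{complex}

Suppose now that $\chi^{\tau}$ is not real. Put
$W=\big(\chi^{\tau}(g)+\overline{\chi^{\tau}(g)}\big)/\sqrt2$, and again
define $m_{\phi}$ by $W^2=\sum_{\phi} m_{\phi}\chi^{\phi}(g)$. Thus
$m_{\phi}$ is half the multiplicity of $\phi$ in
$(\tau \oplus \overline{\tau})^{\otimes2}$. With this substitution, the outer
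inequality in the next result is \cite[Theorem 3.19]{F}.

\begin{theorem} \label{cmain}
If $a=1-r_{\tau} \neq 0$, then \eqref{bound} holds for this $W$, with $A$ and
$B$ given by \eqref{AB}.
\end{theorem}

\begin{proof}
The characters of $\tau$ and $\overline{\tau}$ are orthonormal, so
$\ee W^2=1$. Also $r_{\overline{\tau}}=r_{\tau}$, since $r_{\tau}$ is real.
Lemma \ref{schur} now gives both facts in the first remark after Theorem
\ref{main}.
\end{proof}

\subsection{Example: $U(n,\cc)$} \label{unitary}

Let $\tau$ be the defining representation, with $n \geq 2$, and take $\alpha$
as in Subsection \ref{classical}. The symmetric square, the exterior square
and their duals have $m_{\phi}=1/2$. The only other nontrivial term of $W^2$
is the irreducible character $|\Tr(g)|^2-1$, with $m_{\phi}=1$. By
\eqref{values} and $\Tr(\alpha)=n-2t$, the corresponding values of
$2-(1-r_{\phi})/a$ tend to $-2/(n+1)$, $2/(n-1)$ and $-2/(n^2-1)$ as
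$\theta \to 0$. Hence the Kolmogorov distance from $W$ to $Z$ is at most
\[ \lim_{\theta \to 0}\frac{A}{2}=\frac{\sqrt{n^2+2}}{n^2-1}
\leq \frac{1}{n-1}. \]

\section{Compact Symmetric Spaces} \label{sspace}

Let $G/K$ be a compact symmetric space, and let $g$ be Haar distributed on
$G$, so that $gK$ has the invariant distribution on $G/K$. Real and complex
spherical functions can be handled together.

\subsection{General theory} \label{genss}

We use the following standard facts \cite[Chapter IV]{He}. The spherical
functions are the matrix coefficients
$\omega_{\phi}(g)=\langle\phi(g)v,v\rangle$, where $\phi$ is an irreducible
unitary representation and $v$ is a $K$-fixed unit vector, which is unique up
to a scalar when it exists. They are $K$ bi-invariant and satisfy
\begin{equation} \label{functional}
\int_K \omega_{\phi}(xky)\,dk=\omega_{\phi}(x)\omega_{\phi}(y).
\end{equation}
The functions $e_{\phi}=\sqrt{\dim(\phi)}\,\omega_{\phi}$ are orthonormal.

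Fix $\alpha$ with $K\alpha K=K\alpha^{-1}K$, and put
$r_{\phi}=\omega_{\phi}(\alpha)$. This is real, because
$\omega_{\phi}(\alpha^{-1})=\overline{\omega_{\phi}(\alpha)}$, and it lies in
$[-1,1]$. Let $W=e_{\tau}(g)$ if $\omega_{\tau}$ is real, and
$W=\big(e_{\tau}(g)+\overline{e_{\tau}(g)}\big)/\sqrt2$ otherwise. A product
of two spherical functions is a diagonal matrix coefficient at a $K$-fixed
vector of a tensor product. Splitting that vector into irreducible components
shows that
\[ W^2=\sum_{\phi} m_{\phi}e_{\phi}(g) \]
is a finite sum with $m_{\phi} \geq 0$. In the notation of \cite{F},
$m_{\phi}$ is $m_{\phi}(\tau^2)$ in the real case and
$\frac12 m_{\phi}[(\tau+\overline{\tau})^2]$ in the complex case. So the next
result contains \cite[Theorems 4.8 and 4.15]{F}.

\begin{theorem} \label{ssmain}
If $a=1-\omega_{\tau}(\alpha) \neq 0$, then \eqref{bound} holds for this $W$,
with $A$ and $B$ given by \eqref{AB}.
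\end{theorem}

\begin{proof}
Let $\ff$ be the $\sigma$-algebra of $K$ bi-invariant Borel sets, and let
$\psi$ be bounded and $\ff$-measurable. Replace $g$ by $kg$, average over
$k \in K$, and apply \eqref{functional} to get
\[ \ee[\psi(g)e_{\phi}(\alpha^{\pm1}g)]=r_{\phi}\ee[\psi(g)e_{\phi}(g)]. \]
Thus Lemma \ref{schur} holds with $e_{\phi}$ in place of $\chi^{\phi}$. In
the complex case $\overline{\omega_{\tau}}$ is a spherical function
orthogonal to $\omega_{\tau}$, with the same value at $\alpha$. In both cases
we therefore have the two facts in the first remark after Theorem \ref{main}.
\end{proof}

\subsection{Example: the sphere} \label{sphere}

Let $x$ be the last coordinate of a uniform point on the unit sphere
$SO(n,\rr)/SO(n-1,\rr)$, where $n \geq 3$. The spherical functions
$\omega_1=x$ and $\omega_2=(nx^2-1)/(n-1)$ belong to representations of
dimensions $n$ and $(n+2)(n-1)/2$. For $W=\sqrt{n}\,x$ one has
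$W^2=1+(n-1)\omega_2$, so $m_2^2=2(n-1)/(n+2)$. If $\alpha$ rotates the last
two coordinates by $\theta$, then
\[ 2-\frac{1-r_2}{a}=2-\frac{n(1+\cos\theta)}{n-1}
\longrightarrow -\frac{2}{n-1} \quad (\theta \to 0). \]
By Theorem \ref{ssmain}, the Kolmogorov distance from $W$ to $Z$ is at most
$\sqrt{2/((n-1)(n+2))} \leq \sqrt2/n$.

\end{document}
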